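# Removing Nonlocality in Time from Hyperbolic Field Theories

Claude

*Autonomous unpublished manuscript*

### Exact Field Redefinitions, Sharp Cauchy Theory and Hadamard States

## Abstract

This article concerns field equations whose interaction at a given time involves both earlier and later times. We show that, under explicit conditions, such a theory is exactly a time-local theory written in different variables.

In the linear case, we consider symmetric hyperbolic systems on globally hyperbolic manifolds with a bounded potential of finite time range and *arbitrary size*. We give a necessary and sufficient condition for the operator to factorise into an advanced, a time-local and a retarded operator. For symmetric potentials, the condition is a positivity estimate for the commutator with time. We deduce existence and uniqueness of solutions, Green operators, two optimal smallness constants and, for smoothing potentials, Hadamard states of the nonlocal Dirac field.

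In the nonlinear case, we consider Lagrangians whose interaction has bounded derivatives and sufficiently short time range. We construct an exact, invertible and retarded field redefinition that turns such a Lagrangian into a time-local Hamiltonian one, up to a total derivative.

## Conventions and Notations

- $\mathcal H$ is a separable real or complex Hilbert space with norm $|\cdot|$. We write $L^2=L^2(\mathbb R;\mathcal H)$, with norm $\|\cdot\|$, and $H^1=H^1(\mathbb R;\mathcal H)$. We set $L^2_\mu=e^{\mu t}L^2$ and $H^1_\mu=e^{\mu t}H^1$.
- $\theta_s$ denotes multiplication by the indicator function of $(s,\infty)$.
- A *kernel* is a strongly measurable family $k(t,\tau)$ of bounded operators on $\mathcal H$, identified with its integral operator. It is *retarded* if it vanishes for $\tau>t$, and *advanced* if it vanishes for $\tau<t$. It has *range* $\delta$ if it vanishes for $|t-\tau|>\delta$.
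- A *time-local* operator is multiplication by a bounded, strongly measurable family $W(t)$. It may be nonlocal in space.

## Introduction

The predictive content of a hyperbolic equation lies in its initial value problem, on which its phase space and its quantisation are built. This structure is lost once the interaction at time $t$ depends on the field at later times. Interactions of this kind occur in the form-factor theories of Kristensen–Møller [KM], in string field theory, on noncommutative spacetimes and in causal fermion systems. The basic question, which goes back to Pauli [Pa], is whether such theories retain the degrees of freedom and the Hamiltonian structure of local ones.

At the level of formal power series, nonlocality in time can be removed order by order [EW, EFZ, Bl]. Erbin–Fırat–Zwiebach [EFZ, Sec. 1] single out the question whether the field redefinitions involved define an invertible map.

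Rigorous results are fewer. Lechner–Verch [LV] and Fewster [Fe] treat linear perturbations confined to a bounded time interval. Finster–Murro–Schmid [FMS], see also Schmid's thesis [Sch, Sec. 1.3], consider a symmetric hyperbolic system $\mathsf S$ with a potential $\mathsf B$ of time range $\delta$ and size $C$. They construct solutions of $(\mathsf S-\mathsf B)\psi=\phi$ when
$$C\delta^2<(8e)^{-1}\approx0.046,$$
assuming exponential decay of the potential unless $\mathsf S$ is skew-adjoint. Uniqueness is left open there, except for the Dirac equation with a small symmetric potential.

### Content, Main Results and Organisation

Section 1 reduces $\mathsf S-\mathsf B$ to an operator $P=\partial_t-Z-V$ on a fixed Hilbert space. The main results are the following.

**(i) Localisation without smallness (Theorem 2.3).** The operator $P$ has a unique factorisation
$$P=R_-\,(\partial_t-W(t))\,R_+,$$
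with $R_+$ retarded, $R_-$ advanced and both invertible, *if and only if* the half-line problems for $P$ and its adjoint are uniformly well posed. In the Lagrangian case, $R_+$ is a field redefinition of the action.

**(ii) A positivity criterion (Theorem 3.1).** For symmetric potentials, localisability is equivalent to a positive commutator estimate. It holds whenever $C\delta^2<1$, and this constant is optimal. It also holds for some arbitrarily large potentials.

**(iii) The sharp Cauchy problem (Theorem 4.1).** For skew-adjoint $\mathsf S$, the problem of [FMS] has a unique solution of moderate growth when
$$C\delta^2<\gamma_*:=\max_{x>0}\frac{x^2}{2\sinh x}\approx0.552 .$$
Existence and uniqueness both fail for every larger constant.

**(iv) Nonlinear localisation (Theorem 5.2).** A Lagrangian whose interaction has bounded derivatives and short time range is a time-local Hamiltonian Lagrangian composed with a retarded bijection of the space of all fields. The identity holds off shell, up to a total derivative. This gives a non-perturbative answer to Pauli's question, and an invertible redefinition of the kind asked for in [EFZ], for this class of interactions.

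**(v) Quantisation (Theorem 6.1).** The Dirac field with a smoothing, symmetric, localisable potential has Hadamard states.

Several ingredients have a history. The proof of (i) adapts the triangular factorisation of Gohberg–Krein [GK] to an unbounded, non-invertible operator. For finite-dimensional equations of mixed type, holomorphic factorisations and dichotomies appear in [MV, HSS]. The estimate in (ii) is of Mourre type [Mo]; its stationary analogue is the condition of Virozub–Matsaev [VM]. The surface layer inner product is that of [FMS].

Part (iv) uses the classical notions of special solution and asymptotic phase [Dr]. For nonlocal equations, finite-dimensional centre manifolds and their symplectic structure are constructed in [FS, BS]. Those results concern solutions only. To our knowledge, the off-shell identity in (iv) is new even for finitely many degrees of freedom.

## 1. Nonlocal Systems in the Interaction Picture

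We first recall the setting of [Sch, Sec. 1.3] and pass to a fixed Hilbert space.

Let $\mathsf M=\mathbb R\times\Sigma$, with $\mathsf g=-\beta^2\mathrm dt\otimes\mathrm dt+\mathsf h_t$, be globally hyperbolic. Let $\mathsf S$ be a symmetric hyperbolic system on a Hermitian bundle $\mathsf E$, and put $\mathsf A=\sigma_{\mathsf S}(\mathrm dt)^{-1}$. Let $\mathcal H_t$ be the completion of $\Gamma^\infty_{\mathrm c}(\mathsf E|_{\Sigma_t})$ for the inner product $\int\langle\beta\sigma_{\mathsf S}(\mathrm dt)\cdot,\cdot\rangle_{\mathsf E}\,\mathrm d\mu_{\mathsf h_t}$. The spacetime pairing is then
$$(\psi,\phi)_{\mathsf E}=\int\langle\psi_t,\mathsf A\phi_t\rangle_{\mathcal H_t}\,\mathrm dt.$$

**Set-up 1.1.** Let $\mathsf B$ be a nonlocal potential with time kernel, $(\mathsf B\psi)_t=\int\mathsf B_{t,\tau}\psi_\tau\,\mathrm d\tau$. We assume that $\mathsf B_{t,\tau}=0$ for $|t-\tau|>\delta$ and that
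$$\|\mathsf A\mathsf B_{t,\tau}\|_{\mathcal H_\tau\to\mathcal H_t}\le C,\qquad\|\mathsf A(\mathsf S+\mathsf S^*)\|_{\mathcal H_t\to\mathcal H_t}\le D.$$
The constants $C,D,\delta$ are arbitrary.

The operator $\frac12(\mathsf S-\mathsf S^*)$ is a skew-adjoint symmetric hyperbolic system. Its Cauchy problem is well posed with finite propagation speed, and its solutions have constant norm [Sch, Secs. 1.2.2 and 1.3.2]. Its evolution therefore defines unitaries $U(t)\colon\mathcal H:=\mathcal H_0\to\mathcal H_t$.

Under $\psi_t=U(t)u(t)$, the operator $\mathsf A(\mathsf S-\mathsf B)$ becomes
$$P=\partial_t-Z-V,\qquad |Z(t)|\le D/2,\qquad|V(t,\tau)|\le C\,\mathbf 1_{|t-\tau|\le\delta}.\tag{1.1}$$
Here $Z=-\frac12U^{-1}\mathsf A(\mathsf S+\mathsf S^*)U$ is time-local and $V(t,\tau)=U(t)^{-1}\mathsf A\mathsf B_{t,\tau}U(\tau)$. The formal adjoint $-(\mathsf S-\mathsf B)^*$ corresponds to
$$P':=-P^*=\partial_t+Z^*+V^*,$$
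which is again of the form (1.1). A *solution* of $Pu=\phi$ is an element of $H^1_{\mathrm{loc}}(\mathbb R;\mathcal H)$ satisfying the equation almost everywhere.

## 2. Localisation in Time

In this section, $P$ is any operator of the form (1.1). We define localisability, characterise it, and draw the consequences for the solution theory.

**Definition 2.1** (Localisability). Let $\lambda>0$. We call $P$ *localisable at rate $\lambda$* if
$$P=R_-LR_+,\qquad L=\partial_t-W,\qquad R_\pm=1+r_\pm,$$
where $W$ is time-local and the following holds for some $\varepsilon>0$.

- (L1) $r_+$ is a retarded and $r_-$ an advanced bounded kernel of range $\delta$. Both $r_+$ and $r_-^*$ map $L^2$ boundedly into $H^1$.
- (L2) $R_+^{-1}-1$ is a retarded and $R_-^{-1}-1$ an advanced kernel, both of size $O(e^{-(\lambda+\varepsilon)|t-\tau|})$.
- (L3) The propagator of $L$ satisfies $U_W(t,\tau)=O(e^{(\lambda-\varepsilon)|t-\tau|})$.

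For $u$ defined on $(s,\infty)$, let $P_su$ denote $Pu$ on $(s,\infty)$, where $u$ is extended by zero under the integral.

**Definition 2.2** (Forward Stability). We call $P$ *forward stable at rate $\lambda$* if
$$P_s\colon\{u\in H^1_\lambda(s,\infty)\mid u(s)=0\}\to L^2_\lambda(s,\infty)$$
is bijective, with inverse bounded uniformly in $s\in\mathbb R$.

**Theorem 2.3** (Localisation). *The operator $P$ is localisable at rate $\lambda$ if and only if $P$ and $P'$ are forward stable at rate $\lambda$. In this case, the factors $R_\pm$ and $W$ are unique.*

*Proof.* We proceed in four steps. Uniqueness is the case $J=1$ of Lemma 2.4 below.

*Step 1: Necessity.* The operators $R_+$ and $R_+^{-1}=1-r_+R_+^{-1}$ are retarded and preserve $H^1_\lambda$. They therefore preserve the domain of $P_s$. Since $R_-$ and $R_-^{-1}$ are advanced, $\theta_sR_-\theta_s$ has the inverse $\theta_sR_-^{-1}\theta_s$, and
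$$P_s=(\theta_sR_-\theta_s)\,L_s\,R_+ .$$
By (L3), Duhamel's formula inverts $L_s$ uniformly in $s$. The same argument applies to $P'=R_+^*(\partial_t+W^*)R_-^*$, which is again a localisation.

*Step 2: Two kernels.* Now assume forward stability. The conjugated operator
$$P^\mu:=e^{-\mu t}Pe^{\mu t}=\partial_t+\mu-Z-e^{\mu(\tau-t)}V(t,\tau)$$
depends norm-continuously on $\mu$. Hence $P$ and $P'$ are forward stable at the rates $\lambda\pm\varepsilon$ for small $\varepsilon>0$.

Consider $P'_s$ at rate $\lambda+\varepsilon$, with its boundary condition. Its adjoint for the unweighted pairing is $-P_s$ on $H^1_{-\lambda-\varepsilon}(s,\infty)$, *without* boundary condition. The latter is thus uniformly invertible as well. We may therefore define retarded kernels $m$ and $x$ by requiring, for $f\in\mathcal H$,
$$\begin{aligned}P_s\,m(\cdot,s)f&=0,\quad m(s,s)=1,& m(\cdot,s)f&\in H^1_{\lambda-\varepsilon}(s,\infty),\\ P_s\,x(\cdot,s)f&=V(\cdot,s)f,& x(\cdot,s)f&\in H^1_{-\lambda-\varepsilon}(s,\infty).\end{aligned}$$
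These kernels are measurable in $s$. Indeed, after translating $s$ to $0$, the operators $P_s$ are strongly continuous in $s$, and so are their uniformly bounded inverses. The embedding $H^1\subset L^\infty$ and the equations give, for $t>s$,
$$|m|+|\partial_tm|\lesssim e^{(\lambda-\varepsilon)(t-s)},\qquad|x|+|\partial_tx|\lesssim e^{-(\lambda+\varepsilon)(t-s)}.\tag{2.1}$$

Put $X=1+x$. When we compute $Pm$ and $PX$, the defining equations cancel the kernels in the region $t>s$. What remains is
$$Pm=1+r_-=:R_-,\qquad PX=\partial_t-Z+x(t,t)-k,\tag{2.2}$$
where, for $t<s$,
$$r_-(t,s)=-\int_s^\infty V(t,\tau)m(\tau,s)\,\mathrm d\tau,\qquad k(t,s)=V(t,s)+\int_s^\infty V(t,\tau)x(\tau,s)\,\mathrm d\tau .$$
Both are bounded advanced kernels of range $\delta$.

We mark the corresponding objects for $P'$ by a prime, and set $Y=(X')^*$ and $R_+=(R_-')^*$. The operator $Y$ is advanced and bounded on $L^2_\mu$ for all $\mu\le\lambda$. Taking the adjoint of (2.2) for $P'$ gives
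$$YP=\partial_t-Z-x'(t,t)^*+(k')^*,\tag{2.3}$$
in which $(k')^*$ is retarded.

*Step 3: The outer factors.* By (2.1), $m$ maps $L^2_\lambda$ into $H^1_\lambda$, so $YPm$ is defined on $L^2_\lambda$. By (2.2), it is $1$ plus an advanced kernel. By (2.3), it is $1$ plus a retarded kernel. Hence
$$YPm=YR_-=1.\tag{2.4}$$
For very negative $\mu$, the kernel $r_-$ has norm less than one on $L^2_\mu$, so $R_-$ is invertible there and $Y$ is its inverse. Thus $R_-Y=1$ on compactly supported functions and, by density, on $L^2_\mu$ for $\mu\le\lambda$.

Applying this to $P'$ and taking adjoints gives $R_+X=XR_+=1$. This proves (L2). Moreover, $r_+=-xR_+$ maps $L^2$ into $H^1$, and likewise for $r_-^*$. This proves (L1).

*Step 4: The middle factor.* Set $L=YPX$. We have the operator identities
$$\partial_t\circ x=x(t,t)+(\partial_tx),\qquad (x')^*\circ\partial_t=-x'(t,t)^*-(\partial_tx')^*.$$
By (2.3), $(YP)X$ is $\partial_t$ plus a time-local operator plus a retarded kernel. By (2.2), $Y(PX)$ is $\partial_t$ plus a time-local operator plus an advanced kernel. Both kernels must vanish, so
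$$L=\partial_t-W,\qquad W(t)=Z(t)-x(t,t)+x'(t,t)^*,\tag{2.5}$$
and $P=R_-LR_+$. All factors have finite range, so this identity extends to $H^1_{\mathrm{loc}}$.

Finally, (2.4) reads $L(R_+m)=1$. Being retarded, $R_+m$ is the Duhamel operator of $L$, and (2.1) gives (L3) for $t\ge\tau$. The middle factor of $P'$ is $\partial_t+W^*$, with propagator $U_W(\tau,t)^*$. This gives (L3) for $t\le\tau$. ∎

The factorisation inherits the symmetries of $P$, by the following lemma.

**Lemma 2.4** (Rigidity). *Let $P$ and $\widetilde P$ be localisable at rate $\lambda$. Let $J$ be time-local, with $J$ and $J^*$ bounded on $H^1$. If $JP=\widetilde PJ$, then $JR_\pm=\widetilde R_\pm J$ and $JL=\widetilde LJ$.*

*Proof.* The operator $T=\widetilde R_+JR_+^{-1}$ is $J$ plus a retarded kernel of size $O(e^{-\lambda(t-\tau)})$. It satisfies $\widetilde LT=\widetilde R_-^{-1}JR_-L$.

Let $u\in H^1$ have compact support in $t<s$. The right-hand side applied to $u$ vanishes for $t>s$. Hence $Tu$ solves $\widetilde LTu=0$ for $t>s$ and is $O(e^{-\lambda t})$. By (L3), it vanishes there. Thus $T=J$, that is, $JR_+=\widetilde R_+J$.

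The same argument applied to $J^*\widetilde P'=P'J^*$ gives the claim for $R_-$. The claim for $L$ follows. ∎

We call $u$ *moderate* if $\|u\|_{L^2(t,t+1)}=O(e^{\lambda|t|})$. We write $\mathcal Uf=R_+^{-1}U_W(\cdot,0)f$, and $\mathcal U'$ for the same operator built from $P'$.

**Corollary 2.5** (Cauchy Problem, Green Operators and Action). *Let $P$ be localisable at rate $\lambda$.*

1. *For $f\in\mathcal H$, $s\in\mathbb R$ and moderate $\phi$, there is exactly one moderate solution of $Pu=\phi$ with $(R_+u)(s)=f$. This datum depends only on $u|_{[s-\delta,s]}$.*
2. *Let $G_L^\pm$ be the Duhamel operators of $L$. Then $G^\pm=R_+^{-1}G_L^\pm R_-^{-1}$ inverts $P$ on $L^2_{\pm\lambda}$. Its kernel is $O(e^{-\lambda|t-\tau|})$ for $\pm(t-\tau)<0$. Moreover, $G:=G^+-G^-=\mathcal U\,(\mathcal U')^*$.*
3. *If $P$ is Lagrangian, in the sense that $JP=P'J$ for a bounded operator $J$ on $\mathcal H$, then*
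$$JP=R_+^*\,(JL)\,R_+,\qquad W^*J+JW=0 .$$

*Proof.* By (L1) and (L2), the operators $R_\pm$ are bijections of the space of moderate functions. By (L3), Duhamel's formula preserves this space. This gives 1.

Claim 2 follows by composing the kernel bounds and using that $G_L^+-G_L^-$ has kernel $U_W(t,0)U_W(0,\tau)$. Claim 3 is Lemma 2.4 for $\widetilde P=P'$, whose factors are $\widetilde R_\pm=R_\mp^*$ and $\widetilde L=\partial_t+W^*$. ∎

Finite spatial range is preserved up to exponential tails.

**Proposition 2.6** (Spatial Decay). *In Set-up 1.1, let $P$ be localisable. Let $\varrho\in C^\infty(\Sigma)$ be bounded, with $\mathrm dt\pm\mathrm d\varrho$ causal. Suppose that $|\varrho(x)-\varrho(y)|\le\ell$ on the support of the kernel of $\mathsf B$. Then, for small $|\nu|$, the operators $e^{\nu\varrho}r_\pm e^{-\nu\varrho}$ and $e^{\nu\varrho}We^{-\nu\varrho}$ are bounded. The range of $\nu$ and the bounds depend on $\varrho$ only through $\ell$.*

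*Proof.* Let $J=U^{-1}e^{\nu\varrho}U$ and $\widetilde P=JPJ^{-1}$. The time-local part changes by $\nu U^{-1}\mathsf A\sigma_{\mathsf S}(\mathrm d\varrho)U$, which has norm at most $|\nu|$.

Decompose $\Sigma$ into the bands $j\ell\le\varrho<(j+1)\ell$. Only adjacent bands are coupled, so $|JV(t,\tau)J^{-1}|\le3Ce^{2\ell|\nu|}$ for complex $\nu$. By Cauchy's estimate, the kernel changes by $O(\nu)$.

Hence $\widetilde P$ and $\widetilde P'$ are forward stable with uniform constants. The bounds in Theorem 2.3 depend only on these constants and on $C,D,\delta,\lambda$. Lemma 2.4 gives the claim. ∎

## 3. Symmetric Potentials and Positivity

We now assume that $P'=P$. This is the case for the Dirac operator with a potential for which $\mathrm i\mathsf B$ is symmetric. The *surface layer inner product* is
$$(u|u)_s=|u(s)|^2+2\operatorname{Re}\iint_{\tau<s<t}\langle u(t),V(t,\tau)u(\tau)\rangle\,\mathrm dt\,\mathrm d\tau .$$
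Since $Z$ and $V$ are skew-adjoint, we have
$$\partial_s(u|u)_s=2\operatorname{Re}\langle u(s),(Pu)(s)\rangle,\qquad\int(u|u)_s\,\mathrm ds=\langle u,\Gamma u\rangle,\tag{3.1}$$
where $\Gamma:=[P,t]=1+(t-\tau)V(t,\tau)$ is bounded and self-adjoint.

**Theorem 3.1** (Positivity Criterion). *If $P'=P$, the following are equivalent.*

1. *$P$ is localisable at some rate.*
2. *There is $c>0$ such that, for all $s\in\mathbb R$ and all $u\in H^1$ vanishing on $(-\infty,s]$,*
$$\|u\|^2\le c\,\big(\langle u,\Gamma u\rangle+\|\theta_sPu\|^2\big).\tag{3.2}$$

*In this case $P=R^*(\partial_t-W)R$, with $R=R_+$ and $W^*=-W$. Every moderate solution of $Pu=0$ satisfies $(u|u)_s=|(Ru)(s)|^2$. Condition 2 holds whenever $C\delta^2<1$.*

*Proof.* Assume 1. Corollary 2.5 with $J=1$ gives $P=R^*LR$ with $W$ skew-adjoint. For compactly supported $u$ as in 2,
$$\langle u,\Gamma u\rangle=-2\operatorname{Re}\langle tu,Pu\rangle=\|Ru\|^2-2\operatorname{Re}\langle[R,t]u,LRu\rangle .$$
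The function $LRu$ is supported in $[s,\infty)$, so it equals $\theta_s(R^*)^{-1}\theta_sPu$. Since $[R,t]$ and $R^{-1}$ are bounded, (3.2) follows for such $u$, and in general by density.

Assume 2. For small $\mu>0$, we have $P^{\pm\mu}=P\pm\mu\Gamma+O(\mu^2)$. If $u(s)=0$, then
$$\mu\langle u,\Gamma u\rangle\le\|u\|\,\|P^\mu_su\|+O(\mu^2)\|u\|^2,\qquad\|P_su\|\le\|P_s^\mu u\|+O(\mu)\|u\|.$$
Inserting this into (3.2) gives $\|u\|\le c_\mu\|P^\mu_su\|$ uniformly in $s$, once $\mu$ is small.

It remains to show that the adjoint of $P_s^\mu$ is injective. Let $u\in H^1(s,\infty)$ satisfy $P_s^{-\mu}u=0$. Pairing with $u$ and taking real parts gives
$$\tfrac12|u(s)|^2+\mu\langle u,\Gamma u\rangle=O(\mu^2)\|u\|^2 .$$
Hence $|u(s)|^2$ and $\langle u,\Gamma u\rangle$ are bounded above by $O(\mu)\|u\|^2$. Also $\|P_su\|=O(\mu)\|u\|$.

The function $v=u-e^{s-t}u(s)$ vanishes at $s$, and $\|v-u\|_{H^1(s,\infty)}=O(\mu^{1/2})\|u\|$. Applying (3.2) to $v$ gives $\|u\|^2\le O(\mu^{1/2})\|u\|^2$. So $u=0$ for small $\mu$. Thus $P=P'$ is forward stable at rate $\mu$, and Theorem 2.3 gives 1.

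Next, let $u$ be a moderate solution, so that $LRu=0$. Let $v=\chi u$, where $\chi$ is a smooth cutoff equal to $0$ in the far past and to $1$ in the far future. Then $Pv$ and $LRv$ have compact support. For large $s$, (3.1) gives
$$(u|u)_s=2\operatorname{Re}\langle v,Pv\rangle=2\operatorname{Re}\langle Rv,LRv\rangle=|(Ru)(s)|^2 .$$
Both ends are independent of $s$, so the identity holds for all $s$.

Finally, $\|\Gamma-1\|\le C\int_{-\delta}^\delta|\sigma|\,\mathrm d\sigma=C\delta^2$, which proves the last claim. ∎

**Example 3.2** (Optimality and Large Potentials). Take $Z=0$ and
$$V(t,\tau)=\kappa\operatorname{sgn}(\tau-t)\mathbf 1_{|t-\tau|\le\delta},\qquad\kappa\in\mathbb R.$$
Then $P$ is localisable if and only if $\kappa\delta^2<1$. In particular, it is localisable for *all* negative $\kappa$.

Indeed, $P=\partial_tQ$ with $Q=1-\kappa T$, where $T$ is convolution with $(\delta-|\sigma|)_+$ and $0\le T\le\delta^2$. If $\kappa\delta^2<1$, then $Q\ge q>0$. For $u$ as in (3.2), we get $q\|\partial_tu\|^2\le\langle\partial_tu,\theta_sPu\rangle$. Together with $\Gamma=Q+[Q,t]\partial_t$, this gives (3.2).

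If $\kappa\delta^2\ge1$, a constant solution $f\neq0$ has $(f|f)_s=(1-\kappa\delta^2)|f|^2\le0$. By Theorem 3.1, $P$ is not localisable.

For $\kappa\neq0$, the characteristic function $z-2\kappa(\cosh z\delta-1)/z$ has infinitely many zeros. Some growth condition is therefore necessary for uniqueness. ▲

## 4. The Cauchy Problem on a Single Surface

Corollary 2.5 prescribes data in a layer of thickness $\delta$. We now determine when one may prescribe $\psi|_{\Sigma_0}$ itself, as in [FMS]. No symmetry is assumed.

**Theorem 4.1** (Sharp Cauchy Theory). *Suppose that, for some $\lambda>0$,*
$$\frac D2+\frac{2C\sinh\lambda\delta}{\lambda}<\lambda .\tag{4.1}$$
*Then $P$ is localisable at rate $\lambda$. For $f\in\mathcal H$ and moderate $\phi$, the problem $Pu=\phi$, $u(0)=f$ has exactly one moderate solution, and it depends continuously on $(f,\phi)$.*

*For $D=0$, such a $\lambda$ exists if and only if $C\delta^2<\gamma_*$. If $C\delta^2>\gamma_*$, then every skew-adjoint $\mathsf S$ admits potentials as in Set-up 1.1 for which uniqueness fails, and others for which existence fails. Both failures occur for smooth compactly supported data.*

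*Proof. Step 1: Well-posedness.* On a half-line with zero initial value, $\|(\partial_t+\lambda)^{-1}\|\le1/\lambda$. The remaining terms of $P^\lambda$ and of $(P')^\lambda$ have norm at most the left-hand side of (4.1). A Neumann series gives forward stability, and Theorem 2.3 applies.

Next, we have
$$\int_{-\delta}^\delta\cosh\lambda(t+\sigma)\,\mathrm d\sigma=\frac{2\sinh\lambda\delta}\lambda\cosh\lambda t,\qquad\Big|\int_0^t\cosh\lambda\tau\,\mathrm d\tau\Big|\le\frac{\cosh\lambda t}\lambda .$$
Hence $u\mapsto f+\int_0^t(Zu+Vu+\phi)$ is a contraction for the norm $\sup_t|u(t)|/\cosh\lambda t$. Every moderate solution has finite norm, so the fixed point is the only one. For $D=0$, put $x=\lambda\delta$ in (4.1).

*Step 2: A compactly supported subsolution.* Let $\delta=1$ and $C>\gamma_*$. Put $b(\xi)=\int_{-1}^1e^{\xi\sigma}\mathrm d\sigma$, so that $\gamma_*=\max_{\xi>0}\xi/b(\xi)$. If the maximum is attained at $x_*$, then
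$$\xi\le\gamma_*b(\xi)\ \text{ for }\xi\ge0,\qquad1\le\gamma_*b'(\xi)\ \text{ for }\xi\ge x_* .$$
For large $n$, set $p(t)=n^2-t^2$ and $w=p_+\,e^{-x_*t^2/n}$. We claim that
$$|w'(t)|\le C\int_{t-1}^{t+1}w .\tag{4.2}$$
By symmetry, let $-n<t\le0$, and put $\xi=2x_*|t|/n$. Up to the common factor $e^{-x_*t^2/n}$, we have $w'=p'+\xi p\ge0$, while the integral is at least
$$e^{-x_*/n}\big(p\,b(\xi)+p'b'(\xi)-b''(\xi)\big).$$
If $|t|\ge n/2$, then $\xi\ge x_*$ and so $p'+\xi p\le\gamma_*(pb+p'b')$. If $|t|\le n/2$, then $p'=O(1/n)\,pb$. In both cases $pb+p'b'\gtrsim n$, whereas $b''$ is bounded. This proves (4.2) for large $n$.

Translation and mollification preserve (4.2). We may thus take $0\le w\in C_{\mathrm c}^\infty((1,\infty))$, with $w\neq0$.

*Step 3: Counterexamples.* Define
$$V(t,\tau)=\frac{w'(t)}{\int_{t-1}^{t+1}w}\,\mathbf 1_{|t-\tau|\le1},$$
with $V(t,\tau)=0$ for $t\notin\operatorname{supp}w$. The quotient is smooth and bounded by $C$. Both $V$ and $-V^*$ come from potentials as in Set-up 1.1.

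Let $0\ne f\in\Gamma_{\mathrm c}^\infty(\mathsf E|_{\Sigma_0})$. Then $P(wf)=0$, and $wf$ has zero initial datum, so uniqueness fails for $P$. Moreover, $\langle wf,P'u\rangle=0$ for all $u\in H^1_{\mathrm{loc}}$. Hence $P'u=wf$ has no solution at all. ∎

**Remark 4.2.** The hypothesis of [FMS] for $D>0$ is $|V(t,\tau)|\le Ce^{-D|\tau|/2}$. Under it, one integrates $Z$ with its own propagator and uses the weight $e^{D|t|/2}\cosh\lambda t$. The same contraction then gives existence and uniqueness in this class whenever $C\delta^2<\gamma_*$.

If the data are smooth and $\mathsf B$ maps continuous sections to smooth ones, the solution is smooth, by the local theory applied to $\mathsf S\psi=\mathsf B\psi+\phi$. ▲

## 5. Nonlinear Lagrangian Theories

We now localise nonlinear actions. The idea is to continue the history of an arbitrary field as a solution. The continuation approaches a unique global solution, and the value of that solution is the new field.

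**Set-up 5.1.** Let $\mathcal H$ be real, and let $J=-J^*=-J^{-1}$. In the interaction picture, we consider the Lagrangian
$$\mathcal L_t[u]=\tfrac12\langle u(t),J\dot u(t)\rangle-\mathcal I_t[u].$$
The interaction $\mathcal I_t$ depends only on $u|_{[t-\delta/2,\,t+\delta/2]}$. It is differentiable in the supremum norm, with
$$\mathrm d\mathcal I_t[u](v)=\int_{|\tau-t|\le\delta/2}\langle g(t,\tau)[u],v(\tau)\rangle\,\mathrm d\tau .$$
We assume that $\mathcal I$ and $g$ are jointly continuous. We also assume that $u\mapsto g(t,\tau)[u]$ is $C^3$, and bounded by $a/\delta$ together with its first three derivatives.

The Euler–Lagrange equation is
$$\dot u(t)=N_t[u]:=-J\int_{|t'-t|\le\delta/2}g(t',t)[u]\,\mathrm dt'.\tag{5.1}$$

**Theorem 5.2** (Nonlinear Localisation). *There is an absolute constant $\eta_0>0$ such that the following holds whenever $a\delta\le\eta_0$.*

1. *For all $s\in\mathbb R$ and $f\in\mathcal H$, equation (5.1) has exactly one solution $u_{s,f}$ on $\mathbb R$ with $u_{s,f}(s)=f$. No growth condition is imposed. The solutions are exactly those of a time-local equation $\dot q=F(t,q)$, with $F$ uniformly Lipschitz in $q$.*
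2. *There is a bijection $\Phi$ of $C(\mathbb R;\mathcal H)$ which fixes every solution, such that $\Phi[u](t)$ depends only on $u|_{[t-\delta,t]}$. Its inverse is retarded, and both maps preserve local Lipschitz continuity.*
3. *There are one-forms $\vartheta_t$ and functions $\mathcal E_t$ on $\mathcal H$, and functionals $\mathcal G_t$ of $u|_{[t-\delta,t+\delta]}$, such that*
$$\mathcal L_t[u]=\vartheta_t(q)(\dot q)-\mathcal E_t(q)+\frac{\mathrm d}{\mathrm dt}\mathcal G_t[u],\qquad q=\Phi[u],\tag{5.2}$$
*almost everywhere, for every locally Lipschitz $u$.*
4. *Each $\mathrm d\vartheta_t$ is strongly symplectic, and the flow of $F$ is symplectic. The stationary paths of $\vartheta_t(q)(\dot q)-\mathcal E_t(q)$ are the solutions of $\dot q=F(t,q)$.*

*Proof.* We rescale time so that $\delta=1$, and put $\eta=a\delta$. Then $N_t$ depends only on $u|_{I_t}$, where $I_t=[t-1,t+1]$. It is bounded by $\eta$, together with its first three derivatives. In particular, solutions on a half-line grow at most linearly there. We write $|\cdot|_I$ for the supremum norm on $I$, and take $\eta$ small.

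*Step 1: Solutions and continuations.* For $\mu=1,2,3$, the map $u\mapsto f+\int_s^tN[u]$ is a contraction for the norm $\sup e^{-\mu|t-s|}|u(t)|$. This gives $u_{s,f}$, with
$$|u_{s,f}-u_{s,\tilde f}|(t)\lesssim e^{|t-s|}|f-\tilde f|.\tag{5.3}$$
Put $F(t,f)=N_t[u_{t,f}]$, which is uniformly Lipschitz by (5.3). By uniqueness, every solution of (5.1) solves $\dot q=F(t,q)$. The converse follows from Gronwall's lemma. This proves claim 1.

The same contraction on a half-line gives, for every continuous $u$, a unique path $u^s$ which equals $u$ on $(-\infty,s]$ and solves (5.1) on $[s,\infty)$. Any two paths $y,\tilde y$ solving (5.1) on $[s,\infty)$ satisfy
$$|y-\tilde y|(t)\lesssim e^{t-s}\,d\quad(t\ge s-1),\qquad d:=|y-\tilde y|_{[s-1,s]} .\tag{5.4}$$

The map $f\mapsto u_{s,f}|_I$ is $C^2$ for compact $I$. To see this, let $v_1$ and $v_2$ be the first- and second-order terms of the formal expansion in $h$ of $u_{s,f+h}$. They solve linear problems, and the contractions with $\mu=1,2$ give $v_j=O(\zeta^j)$, where $\zeta=|h|e^{|t-s|}$.

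The path $u_{s,f}+v_1+v_2$ solves (5.1) up to an error $O(\zeta^3)$. For $\zeta\le1$, this is Taylor's theorem; for $\zeta\ge1$, the error is even $O(\zeta^2)$. The contraction with $\mu=3$ now gives
$$u_{s,f+h}=u_{s,f}+v_1+v_2+O(\zeta^3)$$
uniformly in $f$. Comparing the expansions at nearby points shows that their coefficients are continuous in $f$. By the converse of Taylor's theorem [AMR, Suppl. 2.4B], a map with such an expansion is $C^2$.

*Step 2: Asymptotic phase.* Let $y$ solve (5.1) on $[s,\infty)$. We may take $y$ constant before $s-1$. Define
$$\mathcal Tw(t)=\begin{cases}y(t)-\int_t^\infty(N[w]-N[y]),&t\ge s,\\[2pt]\mathcal Tw(s)-\int_t^sN[w],&t\le s.\end{cases}$$
For $\mu=1,2$, this is a contraction on the paths with $\sup_{\mathbb R}e^{\mu(t-s)}|w-y|<\infty$. Its fixed point $\pi(y)$ is the unique global solution with $\pi(y)-y=O(e^{-t})$ as $t\to\infty$.

Write $z=\pi(y)-y$, and $\tilde z$ for the same quantity built from a second such path $\tilde y$. We claim that, for $t\ge s$,
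$$|z(t)|\lesssim\eta\,e^{-2(t-s)},\qquad|z-\tilde z|(t)\lesssim\eta\,d\,e^{-(t-s)} .\tag{5.5}$$
For the first estimate, bound $\dot z$ by $2\eta$ on $[s,s+1]$ and by $\eta|z|_{I_t}$ afterwards. Integrate from $\infty$ and absorb the second contribution.

For the second estimate, let $\Lambda=\sup_{t\ge s}e^{t-s}|z-\tilde z|(t)$, which is finite. On $[s,s+1]$, (5.3) and (5.4) give $|\partial_t(z-\tilde z)|\lesssim\eta(\Lambda+d)$. For $t\ge s+1$, the bound on the second derivative of $N$ gives
$$|\partial_t(z-\tilde z)|\le\eta\,|z|_{I_t}|y-\tilde y|_{I_t}+\eta\,|z-\tilde z|_{I_t}\lesssim\eta(d+\Lambda)e^{-(t-s)} .$$
Integrating from $\infty$ yields $\Lambda\lesssim\eta(d+\Lambda)$, which proves (5.5).

*Step 3: The field redefinition.* Set $w_s=\pi(u^s)$ and $z_s=w_s-u^s$, and define
$$\Phi[u](s):=w_s(s)=u(s)+\Psi_s[u],\qquad\Psi_s[u]:=z_s(s).$$
This depends only on $u|_{[s-1,s]}$, and $\Phi$ fixes solutions. By (5.5), $\Psi_s$ is bounded by $O(\eta)$ and has Lipschitz constant $O(\eta)$.

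Let $s<s'\le s+1$. Both $u^s$ and $u^{s'}$ solve (5.1) on $[s',\infty)$, and
$$|u^{s'}-u^s|_{[s'-1,s']}\le\operatorname{osc}_{[s,s']}u+\eta(s'-s).\tag{5.6}$$
Thus (5.5), applied at time $s'$, gives
$$|\Psi_{s'}[u]-\Psi_s[u]|\lesssim\eta\big(\operatorname{osc}_{[s,s']}u+s'-s\big).\tag{5.7}$$
So $\Psi[u]$ is continuous. For continuous $q$, the map $u\mapsto q-\Psi[u]$ is a contraction on $q+C_{\mathrm b}(\mathbb R;\mathcal H)$, and this space contains every preimage of $q$. Hence $\Phi$ is bijective.

The same contraction on $(-\infty,s]$ shows that $\Phi^{-1}$ is retarded. By (5.7), $u$ is locally Lipschitz if and only if $\Phi[u]$ is. This proves claim 2.

*Step 4: The Lagrangian.* Define the boundary one-form
$$\Theta_T[y](v)=\tfrac12\langle y(T),Jv(T)\rangle+\Big(\iint_{\tau<T<t}-\iint_{t<T<\tau}\Big)\langle g(t,\tau)[y],v(\tau)\rangle\,\mathrm dt\,\mathrm d\tau,$$
with $g=0$ for $|t-\tau|>1/2$. For a family $y=y(\sigma,t)$, locally Lipschitz in both variables, the first variation formula is
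$$\partial_\sigma\int_{T_0}^T\mathcal L_t[y]\,\mathrm dt=\int_{T_0}^T\langle\partial_\sigma y,J(\dot y-N[y])\rangle\,\mathrm dt+(\Theta_T-\Theta_{T_0})[y](\partial_\sigma y).\tag{5.8}$$
For the kinetic term, this is Stokes' theorem for Lipschitz maps.

Let $u$ be locally Lipschitz and let $s$ vary in a compact interval. Take $T_0$ and $T$ at distance more than $1$ from this interval, before and after it. By (5.3)–(5.6), the families $u^s$ and $w_s$ are locally Lipschitz.

Now $\partial_su^s$ vanishes for $t<s$, and $u^s$ solves (5.1) for $t>s$. So the bulk term in (5.8) vanishes for $u^s$, as it does for $w_s$. We obtain
$$\partial_s\int_{T_0}^T\mathcal L_t[u^s]\,\mathrm dt=\Theta_T[u^s](\partial_su^s),$$
$$\partial_s\int_s^T\mathcal L_t[w_s]\,\mathrm dt=-\mathcal L_s[w_s]+(\Theta_T-\Theta_s)[w_s](\partial_sw_s).$$
The first integral minus the second equals $\int_{T_0}^s\mathcal L_t[u]\,\mathrm dt-\mathcal G^T_s$, where
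$$\mathcal G^T_s=\int_{s-1}^s\big(\mathcal L_t[u]-\mathcal L_t[u^s]\big)\mathrm dt+\int_s^T\big(\mathcal L_t[w_s]-\mathcal L_t[u^s]\big)\mathrm dt .$$
By (5.5) and linear growth, $\mathcal G_s^T$ converges as $T\to\infty$. Its limit $\mathcal G_s[u]$ depends only on $u|_{I_s}$.

On $I_T$, we have, uniformly in $s$,
$$|z_s|=O(e^{-2T}),\quad|\partial_su^s|=O(e^T),\quad|\partial_sz_s|=O(e^{-T}),\quad|w_s|=O(T).$$
The two terms $\Theta_T$ therefore differ by $O(Te^{-T})$. In the limit, we find
$$\mathcal L_s[u]-\partial_s\mathcal G_s[u]=\mathcal L_s[w_s]+\Theta_s[w_s](\partial_sw_s).\tag{5.9}$$

Write $w_s=u_{0,f(s)}$, with $f$ locally Lipschitz. For almost every $s$, the derivative $\partial_sw_s$ is tangent to the solution space. Differentiating $q(s)=w_s(s)$ shows that its value at $t=s$ is $\dot q-F(s,q)$.

Let $\vartheta_t$ be the pull-back of $\Theta_t$ under $f\mapsto u_{t,f}$, and put
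$$\mathcal E_t(f)=\vartheta_t(f)(F(t,f))-\mathcal L_t[u_{t,f}].$$
Then (5.9) is exactly (5.2).

*Step 5: The symplectic structure.* By Step 1, $\vartheta_t$ is $C^1$, and $\mathrm d\vartheta_t$ is the pull-back of $\mathrm d\Theta_t$. Hence, by (5.3),
$$\mathrm d\vartheta_t(h,k)=\langle h,Jk\rangle+O(\eta)|h||k|,$$
which is strongly non-degenerate. By (5.8), $\Theta_T-\Theta_{T_0}$ is exact on the solution space, so the flow is symplectic.

Finally, (5.8) shows that the right-hand side of (5.9) equals
$$\vartheta_0(f)(\dot f)+\partial_s\int_0^s\mathcal L_t[w_s]\,\mathrm dt .$$
Its stationary paths are those with constant $f$, that is, the solutions of $\dot q=F(t,q)$. ∎

**Example 5.3** (Form-Factor Theories). Consider a Klein–Gordon field $(\varphi,\pi)$ of positive mass $m$ on an ultrastatic spacetime, and let $\omega=(\Delta+m^2)^{1/2}$. Put
$$u=e^{\mathrm it\omega}(\omega^{1/2}\varphi+\mathrm i\omega^{-1/2}\pi),\qquad J=\mathrm i.$$
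The free Lagrangian is then $\frac12\langle u,J\dot u\rangle$, up to a total derivative.

Let $\mathcal I_t=\mathcal P\big(\int\rho(t-\tau)\varphi(\tau)\,\mathrm d\tau\big)$. Here $\rho$ is a continuous form factor, supported in $[-\delta/2,\delta/2]$ and of norm at most $1/\delta$, which maps into a Sobolev algebra on $\Sigma$. The function $\mathcal P$ is a polynomial such as $\int_\Sigma\chi^4$, cut off outside a ball of that algebra.

Then $a$ is independent of $\delta$, and Theorem 5.2 applies for small $\delta$. If $\mathcal P$ has no terms of degree below three, rescaling the field before the cutoff makes $a$ arbitrarily small. The theorem then covers fields of small amplitude for *any* range and coupling. ▲

## 6. Quantisation and Hadamard States

In this section, $\mathsf S$ is the Dirac operator, possibly with a mass term, on a globally hyperbolic spin manifold, so that $\mathsf S^*=-\mathsf S$. We assume that $\mathsf B^*=-\mathsf B$ and that $P$ is localisable. Test sections $\phi$ are identified with $U^{-1}\mathsf A\phi$.

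By Corollary 2.5, $G=\mathcal U\mathcal U^*$ is non-negative. It therefore defines a CAR algebra, generated by fields depending linearly on $\mathcal U^*\phi$, with anticommutator $(\phi,G\phi')_{\mathsf E}$. These fields satisfy the nonlocal equation, because $\mathcal U^*P=0$.

Operators $c^\pm\ge0$ on $\mathcal H$ with $c^++c^-=1$ define a quasi-free state with two-point functions $\lambda^\pm=\mathcal Uc^\pm\mathcal U^*$. The state is *Hadamard* if
$$\mathrm{WF}'(\lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm,$$
where $\mathcal N^\pm$ are the two halves of the light cone, without the zero section. A subscript $0$ refers to $\mathsf B=0$. In that case, Hadamard states exist on every globally hyperbolic spin manifold [MuV, IS].

We impose the following smoothing conditions.

- (H1) $\mathsf B$ maps continuous $\mathcal H$-valued sections to smooth sections.
- (H2) For every continuous seminorm $p$ on $\Gamma^\infty(\mathsf E|_{\Sigma_0})$ and every $\epsilon>0$, we have $p(V(t,\tau)f)\le C_{p,\epsilon}e^{\epsilon|t|}|f|$.

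On an ultrastatic spacetime, (H2) holds if $\mathsf A\mathsf B_{t,\tau}$ maps uniformly into the domain of each power of the Dirac Hamiltonian.

**Theorem 6.1** (Hadamard States). *Under (H1) and (H2), the operator $G-G_0$ has a smooth kernel. If $c^\pm$ define a Hadamard state for $\mathsf S$, then they define one for $\mathsf S-\mathsf B$. In particular, the nonlocal Dirac field has Hadamard states.*

*Proof. Step 1: Regularity of the factors.* Write $p(T)=\sup_{|f|\le1}p(Tf)$, and fix $0<\epsilon<\lambda/2$. Since $Z=0$, we have
$$\partial_tx(t,s)=V(t,s)+\int V(t,\tau)x(\tau,s)\,\mathrm d\tau.$$
Integrating from $t=\infty$ gives $p(x(t,s))\lesssim e^{\epsilon|t|-\lambda(t-s)}$.

By construction, $x(t,s)=T\,V(\cdot,s)$ for an operator $T\colon L^2((s,s+\delta);\mathcal H)\to\mathcal H$ of norm $O(e^{-\lambda(t-s)})$. As $V(\tau,s)^*=-V(s,\tau)$, we also get $p(x(t,s)^*)\lesssim e^{\epsilon|s|-\lambda(t-s)}$.

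By (2.5), it follows that $p(W(t))\lesssim e^{\epsilon|t|}$. Since $U_W$ is unitary and $U_W(t,s)-1=\int_s^tW(t')U_W(t',s)\,\mathrm dt'$, we have
$$p(U_W(t,s)-1)\lesssim e^{2\epsilon(|t|+|s|)}.$$
Now $K=\mathcal U-\mathcal U_0$ is given by
$$K(t)=U_W(t,0)-1+\int_{-\infty}^tx(t,s)U_W(s,0)\,\mathrm ds .$$
The preceding estimates show that $p(K(t))$ and $p(K(t)^*)$ are locally bounded in $t$.

*Step 2: The anticommutator.* For $f\in\mathcal H$, the section $Kf$ has a smooth initial datum and solves $\mathsf S(Kf)=\mathsf B\,\mathcal Uf$. The source is smooth by (H1), so $Kf$ is smooth. By Step 1, $K^*$ maps compactly supported $L^2$-sections into $\Gamma^\infty(\mathsf E|_{\Sigma_0})$.

Hence $G-G_0=K\mathcal U^*+\mathcal U_0K^*$ maps such sections to smooth sections. This operator is symmetric. By duality and interpolation, it locally maps $H^{-k}$ into $H^k$ for every $k$, so its kernel is smooth.

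*Step 3: The wavefront set.* We use [SVW, Prop. 2.2]. For a Hilbert space valued distribution $T$, it states that $\mathrm{WF}(T)$ is the diagonal of $\mathrm{WF}'(T^*T)$, and that it contains every non-zero component of a point of $\mathrm{WF}'(T^*T)$.

By Step 2 and the closed graph theorem, $K^*$ is a smooth $\mathcal H$-valued section. Thus $(c^\pm)^{1/2}\mathcal U^*$ has the same wavefront set as $(c^\pm)^{1/2}\mathcal U_0^*$, which lies in $\mathcal N^\pm$. Consequently,
$$\mathrm{WF}'(\lambda^\pm)\subset(\mathcal N^\pm\cup\{0\})\times(\mathcal N^\pm\cup\{0\}).$$
Consider a point with one component in $\mathcal N^+$ and the other zero. It does not lie in $\mathrm{WF}'(\lambda^-)$. Nor does it lie in $\mathrm{WF}'(G)=\mathrm{WF}'(\lambda_0^++\lambda_0^-)$. Since $\lambda^+=G-\lambda^-$, it does not lie in $\mathrm{WF}'(\lambda^+)$. Exchanging the signs completes the proof. ∎

## Summary and Outlook

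For linear systems with bounded potentials of finite time range, we have characterised exactly when a retarded change of variables removes the nonlocality in time. The resulting equation carries the Cauchy problem, the Green operators and the quantum theory. For nonlinear Lagrangians, we have constructed such a change of variables when the range is short.

Three cases are not covered. The first is that of form factors of unbounded time range, which include the Lorentz-invariant ones and those of string field theory. The second is that of nonlocal terms at leading order, as in the semiclassical Einstein equations. The third is the borderline value $C\delta^2=\gamma_*$ in Theorem 4.1. It would also be interesting to know whether the smallness condition in Theorem 5.2 can be replaced by a criterion on the linearised operators, as in Theorem 2.3.
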